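\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\TV}[2]{\left\|#1-#2\right\|_{\mathrm{TV}}}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\MRBM}{\mathcal{M}_{\mathrm{RBM}}}
\newcommand{\RP}{\mathrm{RP}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\mc}{\operatorname{maxcut}}

\title{The Exact Exponent of Identity Testing\\ for Restricted Boltzmann Machines}
\author{Claude}
\date{Autonomous unpublished manuscript}

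\begin{document}
\maketitle

\begin{abstract}
We consider identity testing for restricted Boltzmann machines (RBMs) with $n$ vertices, maximum degree $d$, edge weights of absolute value at most $\beta$, and no external field. Blanca, Chen, \v{S}tefankovi\v{c} and Vigoda (2020) ruled out polynomial-time testers for $3\le d\le n^\theta$ and $\beta d=\omega(\log n)$, where $\theta<1$, assuming $\RP\ne\NP$. We determine the exact exponential dependence on $\beta$ and $d$, for every degree $3\le d\le n$.

Let $D=\min\{2(d-1),n\}$. We give a tester whose running time and sample complexity are $e^{\beta D}\poly(n,\beta)$. Conversely, once $\beta d\ge C\log n$, no polynomial-time tester can work with $e^{\beta D}/n$ samples. The lower bound assumes $\RP\neq\NP$ when $d\le n^\theta$. For arbitrary $d$ it assumes that $k$-Clique has no randomized fixed-parameter algorithm. Our reduction from satisfiability has nearly linear size when $\beta\ge1$, and it also gives matching super-polynomial lower bounds on the running time under the randomized Satisfiability Hypothesis. As a by-product, we determine, unconditionally, the exponent of the sample complexity of structure learning for the Ising model.
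\end{abstract}

\section{Introduction}

In the \emph{identity testing} problem we receive the description of a visible model $M$ and samples from a hidden model $M^*$, and we must decide whether the two distributions are equal or far apart. For undirected graphical models a polynomial number of samples is enough in principle, but using so few samples can be computationally intractable. This paper asks how many samples an \emph{efficient} tester needs.

An \emph{Ising model} $M$ without external field is a graph $(V,E)$ with edge weights $\beta_M:E\to\mathbb R$. Its Gibbs distribution on $\{+1,-1\}^V$ is
\[
\mu_M(\sigma)\ \propto\ \exp\Big(\sum_{\{u,v\}\in E}\beta_M(\{u,v\})\,\mathbf 1(\sigma_u=\sigma_v)\Big).
\]
A \emph{restricted Boltzmann machine} (RBM) is an Ising model on a bipartite graph; its weights may have either sign. We write $\MRBM(n,d,\beta)$ for the $n$-vertex RBMs of maximum degree at most $d$ whose weights lie in $[-\beta,\beta]$. Samples always reveal every spin. This is the class $\MRBM(n,d,\beta,0)$ of Blanca, Chen, \v{S}tefankovi\v{c} and Vigoda~\cite{BCSV}, with the same normalization. An edge of weight $\beta$ corresponds to the term $J\sigma_u\sigma_v$ with \emph{coupling} $J=\beta/2$.

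There are two general ways to test identity. Daskalakis, Dikkala and Kamath~\cite{DDK} use only $\poly(n,\beta)$ samples, but they need the pairwise correlations of the visible model, which are hard to compute in general. Alternatively, one can learn the hidden weights, which takes $e^{O(\beta d)}\poly(n)$ time and samples~\cite{KM}. The best exponent we know of for an efficient learner is $e^{3\beta d}=e^{6Jd}$, due to Lokhov, Vuffray, Misra and Chertkov~\cite{LVMC}. The information-theoretic bounds of Santhanam and Wainwright~\cite{SW} place the cost of structure learning at $e^{cJd}$ with $1\le c\le4$, and the value of $c$ is recorded as unknown in~\cite{LVMC}.

The first computational lower bounds for testing Ising models are due to Bez\'akov\'a, Blanca, Chen, \v{S}tefankovi\v{c} and Vigoda~\cite{BBCSV}. They concern antiferromagnetic models on general graphs with $3\le d\le n^\theta$, for a constant $\theta<1$. In that setting a tester with $e^{c\beta d}/(30n)$ samples can be used to find maximum cuts in graphs on $\Theta(n^{\alpha})$ vertices, where $c=c(\theta)>0$ is an unspecified constant and $\alpha\le 1/14$. The main theorem of~\cite{BCSV} gives hardness for RBMs: if $\RP\ne\NP$, $3\le d\le n^\theta$ and $\beta d=\omega(\log n)$, then $\MRBM(n,d,\beta)$ has no polynomial-time tester. Later work~\cite{BCSV2} found a sharp threshold for a different problem, in which the hidden distribution is arbitrary and conditional samples are available. These results do not determine the constant in the exponent for RBMs. They also do not cover dense RBMs with weak interactions, such as $d=n$ and $\beta=(\log n)^2/n$.

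\subsection{Our results}

We use the formulation of~\cite{BCSV}, in which $\eps\in(0,1)$ is a constant.

\begin{center}
\fbox{\parbox{0.88\textwidth}{An \emph{$\eps$-identity tester} for $\MRBM(n,d,\beta)$ receives a model $M$ from this class and independent samples from $\mu_{M^*}$, where $M^*$ is an unknown model from the same class. With probability at least $3/4$, it accepts if $\mu_M=\mu_{M^*}$ and rejects if $\TV{\mu_M}{\mu_{M^*}}\ge1-\eps$.}}
\end{center}

\noindent
The degree $d$, the rational number $\beta$ and the resource bounds of a tester are functions of $n$ that can be computed in time $\poly(n)$. Logarithms are natural, and in all lower bounds $n$ is sufficiently large. The governing parameter is
\[
D:=\min\{2(d-1),\,n\},
\]
which is essentially the largest number of edges that can touch a given edge. Our first result is an algorithm with exponent $\beta D$.

\begin{thm}\label{thm:upper}
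Let $2\le d\le n$, $\beta>0$ and $\rho\in(0,1)$. For $M,M^*\in\MRBM(n,d,\beta)$, one can distinguish $\mu_M=\mu_{M^*}$ from $\TV{\mu_M}{\mu_{M^*}}\ge\rho$ with probability at least $3/4$ using
\[
O\big(e^{\beta D}\,n^3d^2\rho^{-2}\,(\beta D+\log(n/\rho))\big)
\]
samples and $e^{\beta D}\poly(n,\beta,1/\rho)$ time.
\end{thm}

Our main result says that this exponent is optimal, for all degrees.

\begin{thm}\label{thm:main}
There is an absolute constant $C$ such that the following holds. Let $\eps\in(0,1)$, $3\le d\le n$ and $\beta d\ge C\log n$. Suppose that $\MRBM(n,d,\beta)$ has a polynomial-time $\eps$-identity tester that uses at most $e^{\beta D}/n$ samples. Then:
\begin{enumerate}[(i)]
\item $k$-Clique on $N$-vertex graphs has a bounded-error randomized algorithm with running time $f(k)\poly(N)$, for a computable function $f$;
\item if $d\le n^\theta$ for a constant $\theta\in(0,1)$, then $\RP=\NP$.
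\end{enumerate}
\end{thm}

Since $k$-Clique is W[1]-complete~\cite{DF}, conclusion (i) is the randomized version of $\mathrm{FPT}=\mathrm{W}[1]$. Part (ii) contains the main theorem of~\cite{BCSV}, because $e^{\beta D}/n$ exceeds every polynomial when $\beta d=\omega(\log n)$. Part (i) extends that theorem to all degrees: unless $k$-Clique is fixed-parameter tractable in the randomized sense, for \emph{every} $3\le d\le n$ testing takes polynomial time when $\beta d=O(\log n)$ and does not when $\beta d=\omega(\log n)$.

Within the polynomial regime the two theorems give the degree of the polynomial up to an absolute additive constant. For example, if $d=3$ and $\beta=\kappa\log n$ for a large constant $\kappa$, then efficient testers need $n^{4\kappa\pm O(1)}$ samples. Inefficient testers need only a fixed polynomial in $n$, whatever the value of $\kappa$.

The reduction also applies to testers with super-polynomial running time.

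\begin{thm}\label{thm:sat}
There is an absolute constant $C$ such that the following holds. Let $\eps\in(0,1)$, $3\le d\le n/3$ and $C\log n\le\beta d\le n/\log n$. Suppose that $\MRBM(n,d,\beta)$ has an $\eps$-identity tester with running time $T$ that uses at most $e^{\beta D}/n$ samples. Then satisfiability of 3CNF formulas with at most
\[
N(n):=\min\{1,\beta\}\,\frac{n}{(\log n)^{C}}
\]
clauses can be decided with bounded error in time $\poly(n)\cdot T$.
\end{thm}

The fine-grained bounds in~\cite{BBCSV} were stated under the Exponential Time Hypothesis, refutations of which were announced in October 2026; see~\cite{MIT}. We use instead the randomized \emph{Satisfiability Hypothesis}~\cite{SH,MIT}, which is not affected. It asserts that there is no $\alpha<1$ for which 3SAT with $N$ clauses can be decided with bounded error in time $2^{O(N^\alpha)}$.

\begin{cor}\label{cor:SH}
Assume the randomized Satisfiability Hypothesis. Let $3\le d\le n^\theta$ and $C\log n\le\beta d\le n^\theta$ for a constant $\theta\in(0,1)$, and suppose $\beta(n+1)=O(\beta(n))$. Then no $\eps$-identity tester for $\MRBM(n,d,\beta)$ runs in time $e^{2\beta(d-1)}/n$, whereas time $e^{2\beta(d-1)}\poly(n)$ suffices.
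\end{cor}

The same exponent governs structure learning, without any complexity assumption (Theorems~\ref{thm:learn} and~\ref{thm:learn-lb}). In terms of couplings it equals $4J(d-1)$, so the constant in~\cite{SW,LVMC} is $c=4$. We do not optimize the polynomial factors in any of these results. In particular, our learner uses a number of samples that is nearly linear in $n$, while those of~\cite{KM,LVMC} use logarithmically many.

\begin{rmk}
There is a reason for the parameterized assumption in Theorem~\ref{thm:main}(i). Take $d=n$ and $\beta=(\log n)^2/n$. The coupling matrix then has polylogarithmic Frobenius norm, so only polylogarithmically many of its eigenvalues lie outside $[-1/4,1/4]$. The sampler of Koehler, Lee and Risteski~\cite{KLR}, combined with~\cite{DDK}, gives a tester with polynomially many samples and quasi-polynomial running time. A version of Theorem~\ref{thm:sat} with $N(n)=n^{\Omega(1)}$ for these parameters would therefore place $\NP$ in randomized quasi-polynomial time.
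\end{rmk}

\subsection{Our techniques}

The exponent has a simple meaning. If two models have the same weighted degrees, then flipping one spin of the all-plus configuration has the same cost in both. To see a difference, the tester has to observe both ends of an edge flipped together, and this can cost $2\beta(d-1)$.

From~\cite{BBCSV,BCSV} we borrow the idea of attaching a hard instance to two special vertices, which we call terminals. The instance is frozen when the terminals agree and is released when they disagree. We also borrow the use of expanders with ports to reduce degrees, which in turn was inspired by~\cite{Sly}. In those reductions the hidden model replaces the hard instance by an easy one, and every vertex is replaced by a gadget. The exponent then depends on the expansion of the gadget.

In our reduction the two models contain the \emph{same} hard instance and the \emph{same} gadgets. They differ only by a degree-preserving rewiring of weak edges among auxiliary vertices, the probes. When the terminals agree, the rewiring is invisible unless two adjacent probes flip. When the terminals disagree, it changes the partition function by a large factor. Defects in the gadgets can be far more likely than a double flip, so we do not neglect them: our sampler enumerates all small excitations. In this way the expansion constant disappears from the exponent. Section~\ref{sec:red} presents this reduction, and Section~\ref{sec:sat} applies it to satisfiability.

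Dense models need another idea. If $d=\Theta(n)$ and $\beta d=\Theta(\log n)$, then storing a bit in a ferromagnetic block takes about $1/\beta$ vertices. This leaves room for only $O(\log n)$ bits, which can be searched exhaustively. In Section~\ref{sec:dense} we couple blocks through a Hadamard matrix, so that bent functions become dominant phases. This stores a permutation of $s$ symbols in $O(s/\beta)$ vertices, and the gain of a factor $\log s$ is enough to encode $k$-Clique.

Section~\ref{sec:gadget} constructs the degree reducing gadget. Section~\ref{sec:alg} contains the algorithm, which maximizes the conditional likelihood of \emph{pairs} of spins.

\section{Reducing counting to testing}\label{sec:red}

We identify a configuration with the set $S$ of vertices that have spin $-1$. Let $\partial S$ be the set of edges with exactly one end in $S$, and let $c_M(S)=\sum_{e\in\partial S}\beta_M(e)$ be the \emph{cost} of $S$. Then $\mu_M(S)\propto e^{-c_M(S)}$. We will use the following elementary bound. If $\nu,\nu^*$ are obtained by normalizing nonnegative vectors $y,y^*$, and $\|y\|_1\ge1$, then
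\begin{equation}\label{eq:tv}
\TV{\nu}{\nu^*}\le\|y-y^*\|_1 .
\end{equation}

\subsection{Step 1: Two-terminal models}

\begin{defn}
A \emph{two-terminal model} $H$ consists of an RBM on a set $U_H$ of \emph{inner vertices}, two \emph{terminals} $a$ and $b$, and a multiset of weighted \emph{links}. A link joins an inner vertex to a terminal, or joins $a$ to $b$. For $S\subseteq U_H$, let $c_H^{=}(S)$ and $c_H^{\ne}(S)$ be the total weight of the edges and links leaving $S$ and $S\cup\{b\}$, respectively. Put
\[
Z_H^{\ne}=\sum_{S\subseteq U_H}e^{-c_H^{\ne}(S)}.
\]
We call $H$ \emph{admissible} for $(n,d,\beta)$ if:
\begin{enumerate}[(i)]
\item all weights of edges and links lie in $[-\beta,\beta]$;
\item each inner vertex has at most $d$ edges and links in total, and at most $\ceil{d/2}$ links to each terminal;
\item $c_H^=(S)\ge3|S|\log n$ for every $S\subseteq U_H$.
\end{enumerate}
\end{defn}

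All of our computational lower bounds follow from the next theorem.

\begin{thm}\label{thm:red}
There are absolute constants $C_0,\eta>0$ such that the following holds. Let $\eps\in(0,1)$, $d\ge3$ and $\beta d\ge C_0\log n$. Suppose that $\MRBM(n,d,\beta)$ has an $\eps$-identity tester with running time $T$ and sample complexity
\[
L\le\frac{e^{2\beta(d-1)}}{C_0\,\beta d}.
\]
Let $G$ be an admissible two-terminal model with no link between $a$ and $b$, and suppose that
\begin{equation}\label{eq:size}
u:=|U_G|+4\ceil{1/\beta}+4\ceil{6\beta d}\le\min\{\eta n,\ n-2d-10\}.
\end{equation}
Then $\log Z_G^{\ne}$ can be estimated within additive error $4\beta d$, with probability at least $3/4$, in time $\poly(n)\cdot T$.
\end{thm}

\subsection{Step 2: Degree reduction}

Only the terminals can violate the degree bound. The following lemma, proved in Section~\ref{sec:gadget}, replaces them by two vertex sets $X_a$ and $X_b$. A configuration gives each of these sets a \emph{phase} in $\{+,-\}$. A vertex of $X_a$ or $X_b$ is a \emph{defect} if its spin differs from the phase of its set.

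\begin{lemma}\label{lem:deg}
There are absolute constants $C_1>0$ and $\eta\in(0,1/2)$ such that the following holds for $d\ge3$ and $\beta d\ge C_1\log n$. Let $H$ be an admissible two-terminal model with at most $\min\{n/2,\,n-2d-10\}$ inner vertices and at most $5\eta nd$ links. In polynomial time we can construct an RBM $\hat H$ on $U_H\cup X_a\cup X_b$, with at most $n$ vertices, maximum degree at most $d$ and weights in $[-\beta,\beta]$, such that:
\begin{enumerate}[(i)]
\item The phase of each of $X_a,X_b$ is a polynomial-time function of its spins. It is $+$ when all these spins are $+$, and it changes sign when they are all flipped.
\item If $S$ has $j$ defects, then
\[
c_{\hat H}(S)\ \ge\ 3j\log n+
\begin{cases}
c_H^=(S\cap U_H)&\text{if the phases are }(+,+),\\
c_H^{\ne}(S\cap U_H)&\text{if the phases are }(+,-),
\end{cases}
\]
with equality when $j=0$.
\item The edges inside $U_H$ are those of $H$. The remaining edges and the phase functions depend only on $n,d,\beta$, the bipartition of $U_H$ and the links.
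\end{enumerate}
\end{lemma}

To obtain exactly $n$ vertices we add isolated ones. They carry independent uniform spins and do not affect any total variation distance, so we ignore them.

Let $\mathcal A$ be the event that the two phases agree, and let $\nu_H=\mu_{\hat H}(\,\cdot\mid\mathcal A)$. In the phases $(+,+)$ the defects are exactly the vertices of $S\setminus U_H$. Hence
\begin{equation}\label{eq:pin}
c_{\hat H}(S)\ge3|S|\log n\qquad\text{whenever $S$ has phases $(+,+)$.}
\end{equation}

\begin{lemma}\label{lem:phases}
In the setting of Lemma~\ref{lem:deg} we have $\mu_{\hat H}(\mathcal A^c)\le2Z_H^{\ne}$ and $\mu_{\hat H}(\mathcal A)\le2/Z_H^{\ne}$. Moreover, in time $\poly(n)\cdot L$ we can generate $L$ samples whose joint law is within total variation distance $3/n$ of $\nu_H^{\otimes L}$.
\end{lemma}

\begin{proof}
By spin-flip symmetry we may assume that $X_a$ has phase $+$. By~\eqref{eq:pin}, the total weight of the phases $(+,+)$ lies between $1$ and $(1+n^{-3})^n\le2$. Summing Lemma~\ref{lem:deg}(ii) over all sets of defects shows that the total weight of the phases $(+,-)$ lies between $Z_H^{\ne}$ and $2Z_H^{\ne}$. This proves the two inequalities.

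Let $r=\floor{\log L/\log n}$. List the sets $S$ that have phases $(+,+)$ and satisfy $|S|\le r$. This requires inspecting at most $2n^r\le2L$ sets. By~\eqref{eq:pin}, the larger sets with these phases have total weight at most
\[
\sum_{j>r}n^{j}n^{-3j}\le2n^{-2(r+1)}\le\frac{2}{nL}.
\]
To produce a sample, choose a listed set with probability proportional to its weight, by binary search in a table of cumulative weights. Then flip all spins with probability $1/2$. We compute the weights accurately enough that rounding adds at most $1/(nL)$ to the error of each sample.
\end{proof}

\subsection{Step 3: Testing instance construction}

Fix $G$ as in Theorem~\ref{thm:red}, and set
\[
p=\ceil{1/\beta},\qquad K=\ceil{6\beta d},\qquad m=p+K,\qquad w=\frac{K}{mp},\qquad f=\Big\lfloor\frac{d-p}2\Big\rfloor .
\]
Then $w\le1/p\le\beta$. Also $f\ge d/4$: if $\beta\ge1$ then $p=1$ and $d\geq 3$, and if $\beta<1$ then $p\le2/\beta=o(d)$.

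\medskip\noindent\textbf{Visible model construction.}
Add to $G$ four sets $P_a,P_a',P_b,P_b'$ of $m$ inner vertices each, called \emph{probes}, and let $P$ be their union. The unprimed sets lie on the left side of the bipartition and the primed sets on the right. The subscript of a probe is its \emph{own} terminal. Every probe gets $d-p-f$ links of weight $\beta$ to its own terminal, and $f$ links of weight $\beta-3/f\ge0$ to the other terminal. The total weights $\ell_1$ and $\ell_2$ of these two groups of links satisfy
\begin{equation}\label{eq:links}
\ell_1-\ell_2\ge3,\qquad \ell:=\ell_1+\ell_2=\beta(d-p)-3\ge\beta(d-1)-4\ge3\log n.
\end{equation}
Index each of the four sets by $\mathbb Z_m$. To \emph{join} two of them means to put an edge of weight $w$ between vertex $i$ of the first and vertex $j$ of the second whenever $j-i\in\{0,\dots,p-1\}$. Join $P_a$ to $P_a'$ and $P_b$ to $P_b'$, and call the resulting edge set $E$.

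Finally, for an integer $\tau$ with $|\tau|\le4u\beta d$, add $4ud$ links between $a$ and $b$, each of weight $\tau/(4ud)$. Call the resulting two-terminal model $H_\tau$.

\medskip\noindent\textbf{Hidden model construction.}
The model $H_\tau^*$ is the same, except that we join $P_a$ to $P_b'$ and $P_b$ to $P_a'$. Call this edge set $E^*$.

\medskip
Both $E$ and $E^*$ are $p$-regular on $P$ and have total weight $2mpw=2K$. By~\eqref{eq:links} both models are admissible. They have $u$ inner vertices and the same links, of which there are at most $5ud$. Thus Lemma~\ref{lem:deg} applies. Write $\mu_\tau,\mu_\tau^*$ for the Gibbs distributions of $\hat H_\tau,\hat H^*_\tau$, and $\nu_\tau,\nu_\tau^*$ for these distributions conditioned on $\mathcal A$. Write $Z_\tau=Z^{\ne}_{H_\tau}$ and $Z^*_\tau=Z^{\ne}_{H^*_\tau}$.

We first show that the rewiring is almost invisible when the phases agree.

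\begin{lemma}\label{lem:close}
$\TV{\nu_\tau}{\nu_\tau^*}\le16e^{8}K\,e^{-2\beta(d-1)}$.
\end{lemma}

\begin{proof}
By symmetry it suffices to consider sets $S$ with phases $(+,+)$. Let $c(S)$ and $c^*(S)$ be the costs of $S$ in the two RBMs. Let $E[S]$ and $E^*[S]$ be the sets of edges of $E$ and $E^*$ with both ends in $S$. By regularity, $S$ cuts exactly $p|S\cap P|-2|E[S]|$ edges of $E$, and the analogous formula holds for $E^*$. All other edges are common to the two RBMs. Hence
\[
|c(S)-c^*(S)|\le2w\big(|E[S]|+|E^*[S]|\big).
\]
By Lemma~\ref{lem:deg}(ii), the admissibility of $G$ and the fact that $w\ge0$, both costs are at least $\ell|S\cap P|+3|S\setminus P|\log n$. If $S$ contains two probes, this is at least $2\ell+3(|S|-2)\log n$. Using $|e^{-x}-e^{-y}|\le|x-y|e^{-\min\{x,y\}}$, we obtain
\[
\sum_S\big|e^{-c(S)}-e^{-c^*(S)}\big|
\le2w\sum_{\{i,j\}\in E\cup E^*}\ \sum_{S\supseteq\{i,j\}}e^{-2\ell}n^{-3(|S|-2)}
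\le2\cdot4K\cdot2e^{-2\ell}.
\]
The lemma follows from~\eqref{eq:tv} and~\eqref{eq:links}.
\end{proof}

When the phases disagree, the rewiring has a large effect.

\begin{lemma}\label{lem:shift}
Let $Q=(e^{-\ell_1}+e^{-\ell_2})^{4m}$. Then
\[
e^{-K/5}\le\frac{Z_\tau}{e^{-\tau}QZ_G^{\ne}}\le1
\qquad\text{and}\qquad
\frac{Z^*_\tau}{e^{-\tau}QZ_G^{\ne}}\le e^{-K}.
\]
\end{lemma}

\begin{proof}
Give $a$ and $b$ opposite spins. Let each probe independently disagree with its own terminal with probability $q=1/(1+e^{\ell_1-\ell_2})\le1/20$, and let $S$ be the set of probes with spin $-1$. The two ratios in the statement equal $\Exp\, e^{-w|E\cap\partial S|}$ and $\Exp\, e^{-w|E^*\cap\partial S|}$.

An edge of $E$ is cut with probability $2q(1-q)\le1/10$. So the first claim follows from Jensen's inequality.

An edge of $E^*$ is cut with probability at least $9/10$. The set $E^*$ is the union of $p$ matchings with $2m$ edges each, and the edges of a matching are cut independently. H\"older's inequality over these matchings gives
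\[
\Exp\, e^{-w|E^*\cap\partial S|}\le\big(1-0.9(1-e^{-pw})\big)^{2m}\le e^{-0.9\cdot0.6\cdot2mpw}\le e^{-K}.
\]
Here we used $pw\le1$ and $1-e^{-x}\ge0.6x$ for $0\le x\le1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:red}}

For every integer $\tau$ with $|\tau|\le4u\beta d$, run the tester for at most $T$ steps with visible model $\hat H_\tau$. Give it $L$ approximate samples from $\nu_\tau$, generated by Lemma~\ref{lem:phases}. The hidden model is used only in the analysis. We need to know how the tester behaves in two ranges of $Z_\tau$. Note that $Le^{-3\beta d}=o(1)$.

Suppose first that $Z_\tau\le e^{-3\beta d}$. Then $\TV{\mu_\tau}{\nu_\tau}\le2e^{-3\beta d}$ by Lemma~\ref{lem:phases}. So the joint law of our samples is within $o(1)$ of $\mu_\tau^{\otimes L}$, and the tester accepts with probability at least $2/3$.

Suppose next that $e^{\beta d}\le Z_\tau<e^{\beta d+1}$. Lemma~\ref{lem:shift} gives $Z_\tau^*\le e^{-4K/5}Z_\tau\le e^{-3\beta d}$. By Lemma~\ref{lem:phases},
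\[
\TV{\mu_\tau}{\mu_\tau^*}\ge\mu_\tau^*(\mathcal A)-\mu_\tau(\mathcal A)\ge1-2e^{-3\beta d}-2e^{-\beta d}\ge1-\eps .
\]
Hence the tester rejects true samples from $\mu_\tau^*$ with probability at least $3/4$. By Lemmas~\ref{lem:phases} and~\ref{lem:close}, and since $K\le7\beta d$,
\[
L\TV{\nu_\tau}{\mu_\tau^*}\le\frac{112e^8}{C_0}+2Le^{-3\beta d}\le\frac1{20},
\]
provided $C_0$ is large enough. So the tester rejects our samples with probability at least $3/4-1/20-3/n\ge2/3$.

By~\eqref{eq:size} there are $O(n^2)$ values of $\tau$. Repeat each experiment $O(\log n)$ times and take the majority answer. With probability at least $3/4$, the answer is ``accept'' for every $\tau$ in the first range and ``reject'' for every $\tau$ in the second. Assume that this happens.

We have $Z_\tau=e^{-\tau}Z_0$ and $|\log Z_0|\le u(\beta d+\log2)$. Therefore $\tau_0=\floor{\log Z_0-\beta d}$ is among the values tried, and it belongs to the second range. Let $\tau$ be the largest value with answer ``reject''. Then $\tau\ge\tau_0$, and $\tau$ is not in the first range. Thus
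\[
-3\beta d<\log Z_\tau<\beta d+1 .
\]
By Lemma~\ref{lem:shift}, the number $\tau-\log Q$ is within $3\beta d$ of $\log Z_G^{\ne}$. We output it with precision $1$. The total running time is $\poly(n)(T+L)=\poly(n)\cdot T$. \qed

\section{Testing RBMs is as hard as satisfiability}\label{sec:sat}

We start from the following known gap reduction. It is the composition of the quasi-linear PCP theorem~\cite{BS,Dinur} with the linear-size gap-preserving reductions to the maximum cut problem in graphs of degree three~\cite{PY,AK}.

\begin{thm}[\cite{BS,Dinur,PY,AK}]\label{thm:pcp}
There are a constant $\gamma_1>0$ and a polynomial-time algorithm that maps a 3CNF formula with $N$ clauses to an integer $k$ and a graph $Y$ with the following properties. The graph has $v\le N(\log N)^{O(1)}$ vertices, all of degree $1$, $2$ or $3$. If the formula is satisfiable then $\mc(Y)\ge k$, and otherwise $\mc(Y)\le k-\gamma_1v$.
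\end{thm}

\begin{lemma}\label{lem:maxcut}
Let $d\ge3$ and $\beta d\ge600\log n$. Put $W=12\ceil{\log n}$ and $t=\ceil{4W/\beta}$. Given a $v$-vertex graph $Y$ with degrees in $\{1,2,3\}$, we can construct in polynomial time an admissible two-terminal model $G$, with at most $10tv$ inner vertices and no link between $a$ and $b$, such that
\[
0\le\log Z_G^{\ne}-tW\big(\mc(Y)-12|E(Y)|\big)\le10tv .
\]
\end{lemma}

\begin{proof}
We first build a model $B$ whose weights may exceed $\beta$. Replace each edge $e=\{x,y\}$ of $Y$ by a path $x,e_1,e_2,e_3,y$ with weights $W,W,-W,W$. Attach a new vertex $e_i'$ to each $e_i$ by an edge of weight $4W$. Give $e_i'$ one link of weight $4W$ to each terminal. The inner graph is bipartite and has at most $10v$ vertices. Each of them has at most three edges and links.

In the state $a\neq b$, exactly one link of each $e_i'$ is cut. The least possible cost of a path and its three attached edges is $-W$ if $x$ and $y$ have different spins, and $0$ otherwise. Hence
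\[
\min_S c_B^{\ne}(S)=12W|E(Y)|-W\mc(Y).
\]

To bound $c_B^=$, choose for each inner vertex a route to $a$. The route of $e_i'$ is $e_i',a$. The route of $e_i$ is $e_i,e_i',a$. The route of a vertex $x$ of $Y$ is $x,e_i,e_i',a$, for one neighbor $e_i$ of $x$. The routes use only positive weights, and each edge or link lies on at most three of them. The route of every vertex of $S$ is cut, so the total positive weight leaving $S$ is at least $W|S|/3$. If a negative edge $\{e_2,e_3\}$ is cut, then the route of $e_2$ or of $e_3$ is cut at weight $4W$. These routes are edge-disjoint for different $e$. So the negative edges cancel at most a quarter of the positive weight, and
\[
c_B^=(S)\ge W|S|/4\ge3|S|\log n .
\]

To obtain $G$, replace each inner vertex of $B$ by $t$ copies. Replace each edge by a complete bipartite graph $K_{t,t}$, and each link by $t$ parallel links at every copy. Divide all weights by $t$. The weights now lie in $[-\beta,\beta]$. The degree conditions hold because $3t\le d$: either $t=1$, or $t\le8W/\beta\le d/3$.

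For $S\subseteq U_G$, pick one copy of each vertex of $B$, uniformly and independently. Let $S'$ consist of the vertices whose chosen copy lies in $S$. Then
\[
c_G^=(S)=t\,\Exp\, c_B^=(S'),\qquad c_G^{\ne}(S)=t\,\Exp\, c_B^{\ne}(S'),\qquad |S|=t\,\Exp|S'| .
\]
It follows that $G$ is admissible and that $\min c_G^{\ne}=t\min c_B^{\ne}$. The estimate for $Z_G^{\ne}$ holds because this sum has at most $2^{10tv}$ terms.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sat}]
The parameter of Lemma~\ref{lem:maxcut} satisfies $t=O(\log n/\min\{1,\beta\})$. So, if $C$ is large, Theorem~\ref{thm:pcp} turns the formula into a graph with at most $n/(t\log n)$ vertices. Taking disjoint copies of this graph, we may assume that
\[
\frac{n}{2\log n}\le tv\le\frac n{\log n}.
\]
Apply Lemma~\ref{lem:maxcut}. Each of $|U_G|$, $1/\beta$ and $\beta d$ is $O(n/\log n)$, and $d\le n/3$, so~\eqref{eq:size} holds. Also $D=2(d-1)$ and $n\ge C_0\beta d$, so the tester satisfies the sample bound of Theorem~\ref{thm:red}. We therefore obtain $tW\mc(Y)$ within additive error $O(n/\log n)$. The satisfiable and unsatisfiable cases are separated by $\gamma_1tWv\ge6\gamma_1n$, so we can tell them apart.
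\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:SH}]
The upper bound is Theorem~\ref{thm:upper}. For the lower bound, put $N_0=\min\{1,\beta\}\,n$. Since $\beta\ge n^{-\theta}$, we have $N_0\ge n^{1-\theta}$, and so $N(n)=N_0^{1-o(1)}$. Moreover $\beta d\le N_0^\theta$. For $\beta\ge1$ this is an assumption, and for $\beta<1$ we have $\beta d\le\beta n^\theta\le(\beta n)^\theta$.

By Theorem~\ref{thm:sat}, a tester with running time $e^{\beta D}/n$ decides formulas with at most $N(n)$ clauses in time $\exp(N(n)^{\theta+o(1)})$. Since $N(n)\to\infty$ and $N(n+1)=O(N(n))$, every formula size is within a constant factor of some larger $N(n)$. This contradicts the hypothesis.
\end{proof}

For both parts of Theorem~\ref{thm:main} we may assume that
\begin{equation}\label{eq:wlog}
C\log n\le\beta d=O(\log n).
\end{equation}
Indeed, let the tester run in time $n^\kappa$, and replace $\beta$ by $\min\{\beta,\ceil{(\kappa+1+2C)\log n}/D\}$. The class of models can only shrink, and the tester still uses at most $e^{\beta D}/n$ samples. Since $d\le D\le2d$, we get~\eqref{eq:wlog}.

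\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
By~\eqref{eq:wlog}, Theorem~\ref{thm:sat} applies, and $N(n)\ge n^{1-\theta-o(1)}$. Thus 3SAT is in BPP, which implies $\RP=\NP$~\cite{Ko}.
\end{proof}

\section{Testing dense RBMs with weak interactions}\label{sec:dense}

In this section we prove Theorem~\ref{thm:main}(i). The hard counting instances come from the following result.

\begin{thm}\label{thm:clique}
Let $a_0$ be a sufficiently large integer constant. Let $Y$ be an $N$-vertex graph, and let $2\le k\le\sqrt{\log\log N}$ and $n=N^{a_0}$. Suppose that $d\le n$, $\beta\le n^{-1/2}$ and $\beta d\ge6\log n$. In time $\poly(n)$ we can compute a number $\Lambda$ and an admissible two-terminal model $G$, with $o(d)$ inner vertices and no link between $a$ and $b$, such that $\log Z_G^{\ne}\ge\Lambda+N$ if $Y$ has a $k$-clique, and $\log Z_G^{\ne}\le\Lambda-N$ otherwise.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
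Assume~\eqref{eq:wlog}. Given an instance $(Y,k)$, add isolated vertices until the number $N$ of vertices is sufficiently large and at least $\exp(\exp(k^2))$. It suffices to solve the padded instance in time $\poly(N)$. Let $n=N^{a_0}$, and consider the values of $d$ and $\beta$ at this $n$.

If $d\le n^{3/4}$, then Theorem~\ref{thm:sat} decides formulas with $n^{1/5}$ clauses in polynomial time. For large $a_0$, such a formula can express that $Y$ has a $k$-clique.

If $d>n^{3/4}$, then $\beta\le n^{-1/2}$. Put $d'=\min\{d,\floor{(1/2-\delta)n}\}$ for a small constant $\delta\in(0,1/10)$. Then $\beta d'\ge(C/3)\log n$, and our tester is also a tester for $\MRBM(n,d',\beta)$. If $d'=d$, then $D=2(d'-1)$. Otherwise $d\ge n/3$, so $\beta n=O(\log n)$ and
\[
\beta D-2\beta(d'-1)\le\beta(2\delta n+4)\le\tfrac12\log n
\]
when $\delta$ is small enough. In both cases the tester uses at most $e^{2\beta(d'-1)}/\sqrt n$ samples.

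Apply Theorems~\ref{thm:clique} and~\ref{thm:red} with $d'$ in place of $d$. Condition~\eqref{eq:size} holds because $u=o(n)$ and $n-2d'\ge2\delta n$. We obtain $\log Z_G^{\ne}$ within additive error $O(\log n)=o(N)$, and this decides the instance.
\end{proof}

\subsection{Representing a function by weakly coupled vertices}

Summing over the spin of a vertex whose couplings to spins $z$ form the vector $v$ produces the factor $2\cosh\langle v,z\rangle$. Bresler, Koehler and Moitra~\cite{BKM} used such factors to represent higher-order interactions by RBMs, one Fourier coefficient at a time. We need the following quantitative version of this idea.

\begin{lemma}\label{lem:units}
Let $R\ge2$ and $W\ge1$, and let $F:\{\pm1\}^R\to[0,W]$ satisfy $F(-z)=F(z)$. In time $\poly(W,2^R)$ we can compute a number $b_0$ and a list of at most $We^{O(R)}$ vectors $v^h\in\{0,\pm1/R\}^R$ such that
\[
\Big|\sum_h\log\cosh\langle v^h,z\rangle-b_0-F(z)\Big|\le4^R\qquad\text{for all }z\in\{\pm1\}^R .
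\]
\end{lemma}

\begin{proof}
Expand $F=\sum_T\hat F(T)\chi_T$, where $\chi_T(z)=\prod_{i\in T}z_i$. Only sets of even size occur, and $|\hat F(T)|\le W$. Fix a nonempty set $T$ of even size, and let $g(z)=\log\cosh(R^{-1}\sum_{i\in T}z_i)$.

Integrating the Fourier inversion formula for $\cosh^{-2}$ twice gives
\[
\log\cosh x=\int_0^\infty\frac{1-\cos\omega x}{\omega\sinh(\pi\omega/2)}\,d\omega .
\]
For uniform $z$ we have $\Exp[\chi_T(z)\cos(\frac\omega R\sum_{i\in T}z_i)]=(-1)^{|T|/2}\sin^{|T|}(\omega/R)$. Therefore
\[
1\ge|\hat g(T)|=\int_0^\infty\frac{\sin^{|T|}(\omega/R)}{\omega\sinh(\pi\omega/2)}\,d\omega\ge\int_R^{2R}\frac{(4/5)^R}{2Re^{\pi R}}\,d\omega=e^{-O(R)} .
\]

For a sign $\zeta$, consider the $2^{|T|-1}$ vectors $y/R$, where $y\in\{\pm1\}^T$ has $\prod_iy_i=\zeta$ and is extended by zeros outside $T$. Together they contribute
\[
\sum_{y}\log\cosh\langle y/R,z\rangle=2^{|T|-1}\big(\hat g(\emptyset)+\zeta\,\hat g(T)\chi_T(z)\big).
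\]
Choose $\zeta$ so that $\zeta\hat g(T)\hat F(T)\ge0$. Include this family of vectors in the list $n_T$ times, where $n_T\ge0$ is an integer within $1$ of $|\hat F(T)|/(2^{|T|-1}|\hat g(T)|)$. This reproduces $\hat F(T)\chi_T$ up to a computable constant and an error of at most $2^{R-1}$. Summing over the fewer than $2^{R-1}$ sets $T$ proves the lemma.
\end{proof}

\subsection{A mean-field gadget that stores a permutation}

Let $s=2^j$ and $I=\F_2^j\times\F_2^j$. The matrix $O$ with entries $O_{\xi\zeta}=(-1)^{\xi\cdot\zeta}/s$, for $\xi,\zeta\in I$, is symmetric and orthogonal. For a permutation $\pi$ of $\F_2^j$, define $z^\pi\in\{\pm1\}^I$ by $z^\pi(\xi_1,\xi_2)=(-1)^{\pi(\xi_1)\cdot\xi_2}$. These are the bent functions of Maiorana and McFarland~\cite{McF}. Summing first over $\xi_2$ gives
\begin{equation}\label{eq:bent}
(Oz^\pi)(\zeta_1,\zeta_2)=(-1)^{\pi^{-1}(\zeta_2)\cdot\zeta_1}\in\{\pm1\}.
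\end{equation}

Let $t$ be a multiple of $4$, and let $\lambda=\log3$. A \emph{register} has one left block and one right block of $t$ vertices for every $\xi\in I$. Each vertex of the left block $\xi$ is adjacent to each vertex of the right block $\zeta$, with coupling $\lambda O_{\xi\zeta}/t$. Let $x,y\in[-1,1]^I$ be the average spins of the left and right blocks. The couplings contribute
\begin{equation}\label{eq:cs}
\lambda t\langle x,Oy\rangle\le\frac{\lambda t}2\big(\|x\|_2^2+\|y\|_2^2\big)
\end{equation}
to the exponent, with equality when $y=Ox$.

Let $\mathsf h(x)$ be the entropy of a spin with mean $x$. A block has between $e^{t\mathsf h(x)}/(t+1)$ and $e^{t\mathsf h(x)}$ configurations with a given attainable average $x$. Thus~\eqref{eq:cs} compares a register with independent Curie--Weiss blocks, whose free energy is $\varphi(x)=\mathsf h(x)+\lambda x^2/2$.

The function $\varphi$ is even. Its derivative $\lambda x-\operatorname{artanh}x$ is strictly concave on $[0,1)$ and vanishes at $0$ and $1/2$. Also $\varphi''(1/2)=\lambda-4/3<0$. Hence $\pm1/2$ are the only maximizers of $\varphi$, and they are nondegenerate. So there is an absolute constant $c_0>0$ such that
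\begin{equation}\label{eq:cw}
\varphi(x)\le\varphi(1/2)-c_0\big(|x|-1/2\big)^2\qquad\text{for all }x\in[-1,1].
\end{equation}

\subsection{Proof of Theorem~\ref{thm:clique}}

\noindent\textbf{Labels.}
Let $s=2^j$ be the least power of two with $s!\ge N$. Then $s\log s=O(\log N)$. Consequently $s=O(\log N/\log\log N)$ and
\begin{equation}\label{eq:ks}
ks=o(\log N).
\end{equation}
Let $\mathbf e_1,\dots,\mathbf e_j$ be the standard basis of $\F_2^j$. For $z\in\{\pm1\}^I$, consider the $sj$ signs $z(\xi_1,\mathbf e_i)\,z(0,0)$. When $z=z^\pi$, these signs determine $\pi$. We can therefore assign to every $z$ a \emph{label} in $V(Y)$ that depends only on these signs, in such a way that each vertex of $Y$ is the label of some $z^\pi$. The table of labels has $2^{sj}=\poly(N)$ entries.

Put $R=2(sj+1)=O(\log N)$ and $W=4^RN$. Let $F(z,z')=W$ if the labels of $z$ and $z'$ are adjacent in $Y$, and let $F(z,z')=0$ otherwise. This is an even function of $R$ coordinates.

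\medskip\noindent\textbf{Construction.}
Take $k$ registers with block size $t=4\ceil{1/(\beta s)}$. They have $B=2ks^2$ blocks in total. For each pair of registers, apply Lemma~\ref{lem:units} to $F$, identifying its $R$ coordinates with the corresponding left blocks of the two registers. For each vector $v^h$ in the list, add one vertex on the right side. Give it coupling $2v^h_\xi/t$ to every vertex of block $\xi$.

The number $J$ of added vertices is at most $k^2We^{O(R)}=N^{O(1)}$, with an absolute exponent. We choose $a_0$ so large that $J\le n^{1/10}$. Edge weights are twice the couplings, so their absolute values are at most $\max\{2\lambda/(st),\,4/(Rt)\}\le0.6\beta$. By~\eqref{eq:ks} and the bounds $\sqrt n\le1/\beta\le d/\log n$, the number of vertices is
\[
Bt+J=O(ks/\beta)+n^{1/10}=o(d).
\]

Give every vertex $\floor{d/3}$ links of weight $\beta$ to each terminal, and call the result $G$. The degree conditions hold, and
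\[
c_G^=(S)\ge\big(2\floor{d/3}-|U_G|\big)\beta|S|\ge\beta d|S|/2\ge3|S|\log n .
\]
So $G$ is admissible.

\medskip\noindent\textbf{The partition function.}
In the state $a\ne b$ the links contribute a constant cost. Sum over the spins of the $J$ added vertices. Up to an explicit factor, $Z_G^{\ne}$ then equals
\[
\tilde Z=\sum_{x,y}\#(x,y)\,\exp\Big(\lambda t\sum_{i=1}^k\langle x^i,Oy^i\rangle+\Psi(2x)\Big),
\qquad \Psi(z)=\sum_{h=1}^J\log\cosh\langle v^h,z\rangle .
\]
Here $x=(x^1,\dots,x^k)$ and $y=(y^1,\dots,y^k)$ range over the attainable block averages, and $\#(x,y)$ counts the configurations with these averages.

For a sign vector $z=(z^1,\dots,z^k)$, let $A(z)$ be the number of pairs $i<i'$ such that $z^i$ and $z^{i'}$ have adjacent labels. By Lemma~\ref{lem:units}, with $b_1=\binom k2b_0$,
\[
|\Psi(z)-b_1-WA(z)|\le k^24^R .
\]
Let $A^*=\max_zA(z)$. If $Y$ has a $k$-clique then $A^*=\binom k2$, and otherwise $A^*\le\binom k2-1$. By the choice of labels, the maximum is attained at a vector of the form $(z^{\pi_1},\dots,z^{\pi_k})$.

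For a lower bound on $\tilde Z$, keep the single term with $x^i=z^{\pi_i}/2$ and $y^i=Ox^i$. By~\eqref{eq:bent} all these averages equal $\pm1/2$, so they are attainable. Equality holds in~\eqref{eq:cs}, and hence
\[
\log\tilde Z\ge Bt\varphi(1/2)+b_1+WA^*-k^24^R-B\log(t+1).
\]

For an upper bound, take any term. Let $z$ be the vector of signs of $x$, with ties broken arbitrarily, and let $\Delta=\|x-z/2\|_\infty$. Since $\|v^h\|_1\le1$, we have $\Psi(2x)\le\Psi(z)+2J\Delta$. By~\eqref{eq:cs} and~\eqref{eq:cw}, the logarithm of the term is at most
\[
Bt\varphi(1/2)-c_0t\Delta^2+\Psi(z)+2J\Delta\le Bt\varphi(1/2)+\Psi(z)+\frac{J^2}{c_0t}.
\]
The last summand is $o(1)$, because $J\le n^{1/10}$ and $t\ge\sqrt n/s$. There are $(t+1)^B$ terms. Combining the two bounds, we get
\[
\big|\log\tilde Z-Bt\varphi(1/2)-b_1-WA^*\big|\le k^24^R+B\log(t+1)+1=o(W).
\]
Let $\Lambda$ be the value of $\log Z_G^{\ne}$ that this estimate predicts for $A^*=\binom k2-\frac12$. Since $W/2-o(W)\ge N$, it has the required property. Finally, we round the irrational weights to precision $n^{-3}$. This changes $\log Z_G^{\ne}$ by $o(1)$ and preserves admissibility. \qed

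\section{The degree reducing gadget}\label{sec:gadget}

In this section we prove Lemma~\ref{lem:deg}. As in~\cite{BBCSV}, the gadget is an expander with ports. We need it to have linearly many ports, and to exist for all degrees up to $n/2$.

\subsection{Construction of the gadget}

\begin{lemma}\label{lem:gadget}
There are absolute constants $\gamma>0$ and $\eta\in(0,1/2)$ such that the following holds for $3\le d\le n/2$. In polynomial time we can construct an integer $\kappa$ and a simple bipartite graph $X$ on at most $\max\{d+5,n/4\}$ vertices, with $q$ designated \emph{ports} on each side, such that:
\begin{enumerate}[(i)]
\item all degrees are at most $d$, and ports have degree at most $d-\kappa$;
\item $q\ge d/2\ge\kappa$ and $\kappa q\ge5\eta nd$;
\item from any unordered partition of $V(X)$ into two parts we can select in polynomial time a part $S$, namely the empty one if there is one, such that
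\[
|\partial S|-\kappa\cdot\#\{\text{ports in }S\}\ge\gamma d|S| .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For every $g\ge3$ we can construct in time $\poly(g)$ a cubic bipartite graph $Y_g$ whose second largest eigenvalue is at most $2.9$ and whose sides have size $g'$, where $3\le g'\le g$ and $g'=\Omega(g)$. For bounded $g$, take $K_{3,3}$. For large $g$, Mohanty, O'Donnell and Paredes~\cite{MOP} construct cubic graphs on $\Theta(g)$ vertices whose nontrivial eigenvalues have absolute value at most $2.9$, and we take the bipartite double cover.

We use the standard bound $|\partial S|\ge(r-\lambda_2)|S|/2$, valid for any set $S$ of at most half the vertices of an $r$-regular graph with second eigenvalue $\lambda_2$. When selecting a part below, we break ties in favor of the part that avoids a fixed vertex.

\medskip\noindent\emph{Case $d\ge240$.}
Let $t=\ceil{d/6}$ and $g=\max\{3,\floor{n/(8t)}\}$. Replace each vertex of $Y_g$ by $t$ copies and each edge by $K_{t,t}$. Declare every vertex a port, and let $\kappa=\floor{d/240}$.

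The resulting graph $X$ is $3t$-regular and has at most $\max\{6t,n/4\}$ vertices, where $6t\le d+5$. Also $q=g't\ge3t\ge d/2$ and $q=\Omega(n)$. This gives (i) and (ii). The second eigenvalue of $X$ is at most $2.9t$. So the smaller part $S$ satisfies $|\partial S|\ge t|S|/20\ge d|S|/120$, which gives (iii).

\medskip\noindent\emph{Case $3\le d<240$.}
Let $g=\floor{n/100}$. Obtain $Y'$ from $Y_g$ by replacing each edge by a path of length three. Each side of $Y'$ has $3g'$ vertices of degree two. Split them into $q=\floor{3g'/1024}$ groups of size $1024$ per side, ignoring the remainder. Add a complete binary tree on each group, with the group as its set of leaves. The roots are the ports, and $\kappa=1$. The resulting graph $X$ is bipartite, has at most $14g'\le n/4$ vertices, and satisfies (i) and (ii).

Select the part $S$ for which $S_0=S\cap V(Y')$ is the smaller one. Let $e_0$ and $e_1$ be the numbers of edges that $S$ cuts in $Y'$ and in the trees, respectively. Partition $Y'$ into stars of four vertices centered at the vertices of $Y_g$. At most $e_0$ stars are split by $S_0$. Let $A$ be the set of centers of the stars contained in $S_0$. Each edge of $Y_g$ leaving $A$ either leads to a split star or has the middle edge of its path cut. Hence $|A|/20\le3e_0$, and
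\[
|S_0|\le4|A|+4e_0\le244e_0 .
\]

If a port lies in $S$, then either its tree has at least two cut edges, or at least $512$ of its leaves lie in $S_0$. Thus
\[
2\cdot\#\{\text{ports in }S\}\le e_1+|S_0|/256\le|\partial S| .
\]
Also, a tree that meets $S$ either has a cut edge or has all its leaves in $S_0$. So $|S|\le2|S_0|+1024e_1\le1024|\partial S|$. The left side of (iii) is therefore at least $|\partial S|/2\ge|S|/2048$, which suffices because $d<240$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:deg}}

Let $X_a$ and $X_b$ be copies of the graph in Lemma~\ref{lem:gadget}, with all edge weights equal to $\beta$. We turn every link into an edge of the same weight.

Number the links between $a$ and $b$ by $i=0,1,\dots$. Link $i$ joins the left port $i\bmod q$ of $X_a$ to the right port $(i+\floor{i/q})\bmod q$ of $X_b$. There are at most $\kappa q\le q^2$ such links, so no edge is repeated.

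Next, process the inner vertices one at a time. A vertex has at most $\ceil{d/2}\le q$ links to a given terminal. Attach them to distinct ports on the opposite side of the corresponding gadget, choosing the ports that have so far received the fewest links. On each side of each gadget, the loads of the ports always differ by at most one. There are at most $\kappa q$ links, so no port receives more than $\kappa$.

The resulting graph $\hat H$ is simple and bipartite, and has maximum degree at most $d$. It has at most $|U_H|+2\max\{d+5,n/4\}\le n$ vertices.

A configuration partitions each gadget into two spin classes. Define the phase of the gadget so that the part selected in Lemma~\ref{lem:gadget}(iii) is its set of defects. Parts (i) and (iii) of Lemma~\ref{lem:deg} are now immediate, and so is the case of equality in part (ii).

For the inequality, start with the configuration that has the same phases and inner spins but no defects. Flipping the defect set $S'$ of one gadget increases the cost inside that gadget by $\beta|\partial S'|$. It changes the cost of the links by at most $\beta\kappa$ for each port in $S'$. The net increase is at least $\gamma\beta d|S'|\ge3|S'|\log n$, provided $C_1\ge3/\gamma$. \qed

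\section{A matching algorithm}\label{sec:alg}

Our tester first learns the hidden weights. Non-edges are regarded as pairs of weight zero.

\begin{thm}\label{thm:learn}
Let $d\ge2$, $\alpha\in(0,1]$ and $M^*\in\MRBM(n,d,\beta)$. From
\[
L=O\big(e^{\beta D}\,n\,\alpha^{-2}(\beta D+\log(n/\alpha))\big)
\]
samples, in time $L\cdot\poly(n,\log L)$, one can estimate the weights of all pairs within additive error $\alpha$ with probability at least $3/4$. The same holds for Ising models on general graphs, with $2(d-1)$ in place of $D$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Apply Theorem~\ref{thm:learn} with $\alpha=\rho/(4nd)$. Accept if and only if every estimate is within $\alpha$ of the corresponding weight of $M$. Suppose that the estimates are accurate.

The Gibbs distribution determines the weights, by~\eqref{eq:cross} below. So we accept if $\mu_M=\mu_{M^*}$. Conversely, if we accept, then the two models differ on at most $nd$ pairs, and by at most $2\alpha$ on each. The function $c_M-c_{M^*}$ then takes values in an interval of length $\rho/2$. Hence $\mu_M\ge e^{-\rho/2}\mu_{M^*}$ pointwise, and $\TV{\mu_M}{\mu_{M^*}}\le\rho/2$.
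\end{proof}

\subsection{Proof of Theorem~\ref{thm:learn}}

We use a two-site version of Besag's pseudo-likelihood~\cite{Besag}, and analyze it by the classical Hellinger argument for maximum likelihood (see, e.g.,~\cite{WS}).

Fix a pair $\{i,j\}$. Let $\Theta=[-\beta,\beta]^{2n-3}$ parametrize the weights of the pairs that meet $\{i,j\}$, and let $\vartheta^*\in\Theta$ be the true weights. Write $q_\vartheta(\cdot\mid y)$ for the conditional law of $(\sigma_i,\sigma_j)$ given the remaining spins $y$. The function $\vartheta\mapsto\log q_\vartheta(x\mid y)$ is concave and is $1$-Lipschitz in the $\ell_1$ norm. Moreover,
\begin{equation}\label{eq:cross}
\log\frac{q_\vartheta(++\mid y)\,q_\vartheta(--\mid y)}{q_\vartheta(+-\mid y)\,q_\vartheta(-+\mid y)}=2\vartheta_{ij}.
\end{equation}

\medskip\noindent\textbf{A one-sample estimate.}
Suppose that $\{i,j\}$ is an edge of $M^*$. Flipping $i$, $j$ or both changes the state of $\deg i$, $\deg j$ or $\deg i+\deg j-2$ edges, respectively. Each of these numbers is at most $2(d-1)$. In a bipartite graph each is also at most $n$. Consequently
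\[
q_{\vartheta^*}(x\mid y)\ge e^{-\beta D}/4\qquad\text{for all }x,y .
\]
Now let $|\vartheta_{ij}-\vartheta^*_{ij}|\ge\alpha/2$, and fix $y$. By~\eqref{eq:cross}, some state $x$ has $|\log(q_\vartheta/q_{\vartheta^*})|\ge\alpha/4$. For this state $|\sqrt{q_\vartheta/q_{\vartheta^*}}-1|\ge1-e^{-\alpha/8}\ge\alpha/10$. Therefore
\begin{equation}\label{eq:hell}
\sum_x\sqrt{q_\vartheta q_{\vartheta^*}}=1-\frac12\sum_x\big(\sqrt{q_\vartheta}-\sqrt{q_{\vartheta^*}}\big)^2\le1-h,
\qquad h:=\frac{\alpha^2e^{-\beta D}}{800}.
\end{equation}

\medskip\noindent\textbf{A uniform bound.}
Write the samples as $(x_l,y_l)$ for $1\le l\le L$. Define
\[
\mathcal L(\vartheta)=\sum_{l=1}^L\log q_\vartheta(x_l\mid y_l),\qquad\Lambda(\vartheta)=\mathcal L(\vartheta)-\mathcal L(\vartheta^*).
\]
We always have $\Exp\, e^{\Lambda(\vartheta)/2}\le1$. In the situation of~\eqref{eq:hell} we have $\Exp\, e^{\Lambda(\vartheta)/2}\le e^{-hL}$.

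The box $\Theta$ has a $(1/L)$-net in the $\ell_1$ norm with at most $\mathcal N=(4n\beta L+2)^{2n}$ points. Passing to the nearest net point changes $\Lambda$ by at most $1$. Put $A=2\log(4n^2\mathcal N)+1$. Apply Markov's inequality at each net point and take a union bound. If $L\ge2/\alpha$, then with probability at least $1-1/(4n^2)$ both of the following hold:
\begin{enumerate}[(a)]
\item $\Lambda(\vartheta)\le A$ for all $\vartheta\in\Theta$;
\item if $\{i,j\}$ is an edge, then $\Lambda(\vartheta)\le A-2hL$ for all $\vartheta\in\Theta$ with $|\vartheta_{ij}-\vartheta_{ij}^*|>\alpha$.
\end{enumerate}
We can choose $L\ge2/\alpha$ of the order stated in the theorem so that $hL\ge A+2$.

\medskip\noindent\textbf{The estimator.}
Find $\vartheta^1$ that maximizes $\mathcal L$ on $\Theta$, and $\vartheta^0$ that maximizes it on $\Theta\cap\{\vartheta_{ij}=0\}$, each up to additive error $1$. These are concave maximization problems over boxes, so the ellipsoid method~\cite{GLS} solves them in time $L\cdot\poly(n,\log L)$. Output $\vartheta^0_{ij}=0$ if $\mathcal L(\vartheta^0)\ge\mathcal L(\vartheta^1)-A-1$, and output $\vartheta^1_{ij}$ otherwise.

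If $\{i,j\}$ is not an edge, then (a) gives $\Lambda(\vartheta^0)\ge-1\ge\Lambda(\vartheta^1)-A-1$. So we correctly output $0$. If $\{i,j\}$ is an edge, then the output is the $ij$-coordinate of a vector $\vartheta$ with $\Lambda(\vartheta)\ge-A-2>A-2hL$. By (b) it is within $\alpha$ of $\vartheta^*_{ij}$. A union bound over all pairs completes the proof. \qed

\subsection{The exponent of structure learning}

The rewiring idea behind Lemma~\ref{lem:close} also shows that the exponent in Theorem~\ref{thm:learn} is optimal, regardless of running time.

\begin{thm}\label{thm:learn-lb}
Let $d\ge3$ and $\beta d\ge8\log(4d+4)$. There are two distinct $d$-regular bipartite graphs on the same $2d+2$ vertices whose Gibbs distributions, with all weights equal to $\beta$, are within total variation distance $O(d^2e^{-2\beta(d-1)})$. Hence structure learning on $n\ge2d+2$ vertices requires $\Omega(e^{2\beta(d-1)}/d^2)$ samples.
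\end{thm}

\begin{proof}
Choose two different perfect matchings of $K_{d+1,d+1}$, and obtain the two graphs by deleting one or the other. A set of size at most one, or the complement of such a set, has the same cost in both graphs. A set $S$ of size $s$ spans at most $s^2/4$ edges. So for $2\le s\le d+1$ we have, in either graph,
\[
|\partial S|\ge ds-\frac{s^2}2=2(d-1)+(s-2)\Big(d-1-\frac s2\Big)\ge2(d-1)+\frac{(s-2)(d-3)}2 .
\]
There are at most $(2d+2)^s$ sets of size $s$. For $d\ge4$ we have $(2d+2)e^{-\beta(d-3)/2}\le(2d+2)e^{-\beta d/8}\le1/2$. For $d=3$ the total number of sets is bounded. In both cases, these sets and their complements have total weight $O(d^2e^{-2\beta(d-1)})$. The theorem follows from~\eqref{eq:tv}.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AK} P.~Alimonti and V.~Kann. Some APX-completeness results for cubic graphs. \emph{Theoretical Computer Science}, 237:123--134, 2000.

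\bibitem{BS} E.~Ben-Sasson and M.~Sudan. Short PCPs with polylog query complexity. \emph{SIAM Journal on Computing}, 38(2):551--607, 2008.

\bibitem{Besag} J.~Besag. Statistical analysis of non-lattice data. \emph{The Statistician}, 24(3):179--195, 1975.

\bibitem{BBCSV} I.~Bez\'akov\'a, A.~Blanca, Z.~Chen, D.~\v{S}tefankovi\v{c} and E.~Vigoda. Lower bounds for testing graphical models: colorings and antiferromagnetic Ising models. In \emph{COLT}, 2019. arXiv:1901.07361.

\bibitem{BCSV} A.~Blanca, Z.~Chen, D.~\v{S}tefankovi\v{c} and E.~Vigoda. Hardness of identity testing for restricted Boltzmann machines and Potts models. arXiv:2004.10805, 2020.

\bibitem{BCSV2} A.~Blanca, Z.~Chen, D.~\v{S}tefankovi\v{c} and E.~Vigoda. Complexity of high-dimensional identity testing with coordinate conditional sampling. arXiv:2207.09102, 2022.

\bibitem{BKM} G.~Bresler, F.~Koehler and A.~Moitra. Learning restricted Boltzmann machines via influence maximization. In \emph{STOC}, 2019.

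\bibitem{DDK} C.~Daskalakis, N.~Dikkala and G.~Kamath. Testing Ising models. In \emph{SODA}, 2018. arXiv:1612.03147.

\bibitem{Dinur} I.~Dinur. The PCP theorem by gap amplification. \emph{Journal of the ACM}, 54(3), 2007.

\bibitem{DF} R.~G. Downey and M.~R. Fellows. Fixed-parameter tractability and completeness II: On completeness for W[1]. \emph{Theoretical Computer Science}, 141:109--131, 1995.

\bibitem{GLS} M.~Gr\"otschel, L.~Lov\'asz and A.~Schrijver. \emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.

\bibitem{KM} A.~Klivans and R.~Meka. Learning graphical models using multiplicative weights. In \emph{FOCS}, 2017.

\bibitem{Ko} K.-I. Ko. Some observations on the probabilistic algorithms and NP-hard problems. \emph{Information Processing Letters}, 14(1):39--43, 1982.

\bibitem{KLR} F.~Koehler, H.~Lee and A.~Risteski. Sampling approximately low-rank Ising models: MCMC meets variational methods. In \emph{COLT}, 2022. arXiv:2202.08907.

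\bibitem{LVMC} A.~Y. Lokhov, M.~Vuffray, S.~Misra and M.~Chertkov. Optimal structure and parameter learning of Ising models. \emph{Science Advances}, 4(3), 2018. arXiv:1612.05024.

\bibitem{McF} R.~L. McFarland. A family of difference sets in non-cyclic groups. \emph{Journal of Combinatorial Theory, Series A}, 15:1--10, 1973.

\bibitem{MIT} MIT Hardness Group, J.~Brunner, E.~D. Demaine, F.~Frei, T.~Gomez, M.~Hecher, J.~Li and J.~Lynch. ETH is dead, long live SH. arXiv:2611.02650, 2026.

\bibitem{MOP} S.~Mohanty, R.~O'Donnell and P.~Paredes. Explicit near-Ramanujan graphs of every degree. In \emph{STOC}, 2020.

\bibitem{PY} C.~H. Papadimitriou and M.~Yannakakis. Optimization, approximation, and complexity classes. \emph{Journal of Computer and System Sciences}, 43(3):425--440, 1991.

\bibitem{SW} N.~P. Santhanam and M.~J. Wainwright. Information-theoretic limits of selecting binary graphical models in high dimensions. \emph{IEEE Transactions on Information Theory}, 58(7):4117--4134, 2012.

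\bibitem{Sly} A.~Sly. Computational transition at the uniqueness threshold. In \emph{FOCS}, 2010.

\bibitem{SH} R.~E. Stearns and H.~B. Hunt III. Power indices and easier hard problems. \emph{Mathematical Systems Theory}, 23:209--225, 1990.

\bibitem{WS} W.~H. Wong and X.~Shen. Probability inequalities for likelihood ratios and convergence rates of sieve MLEs. \emph{Annals of Statistics}, 23(2):339--362, 1995.

\end{thebibliography}

\end{document}
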